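\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\def\ground{\mathbf k}
\def\g{\mathfrak g}
\def\h{\mathfrak h}
\def\bb{\mathfrak b}
\def\z{\mathfrak z}
\def\G{\mathcal G}
\def\OO{\mathcal O}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Twistings detect all of commutative graph homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chuang and Lazarev used twisting to map the Chevalley-Eilenberg homology of a cyclic L-infinity algebra to Kontsevich's commutative graph homology. We prove that every graph homology class arises in this way from a finite-dimensional algebra, for either parity of the scalar product. A single algebra of dimension $54n+4$ gives all classes on graphs of Euler characteristic at least $-n$. For odd scalar products this dimension is optimal up to a logarithmic factor. We also construct, for every $g$, a cyclic L-infinity algebra whose quantization is first obstructed at $g$ loops.
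\end{abstract}

\maketitle

\section{Introduction}
Consider a finite-dimensional Lie algebra with an invariant scalar product. Placing its structure tensor at the vertices of a trivalent graph and contracting along the edges, one obtains a number. By the Jacobi identity these numbers are the coefficients of a cycle in the graph complex. Kontsevich \cite{Kon2} extended this \emph{direct construction} to cyclic $L_\infty$-algebras and graphs of arbitrary valence. It does not produce all of graph homology, since the classes it gives are even. Already for trivalent graphs, Vogel \cite{Vog} found classes which are invisible to the simple Lie superalgebras.

A cyclic $L_\infty$-algebra $V$ carries more information than one cycle, because it comes with the family of all its Maurer-Cartan twistings. Applying the direct construction to this family, Chuang and Lazarev \cite[\S3.3]{CL} obtained a chain map
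\begin{equation}\label{chi}
\chi_V:\CE_*(V)\longrightarrow \G_*
\end{equation}
from the Chevalley-Eilenberg complex of $V$ to the graph complex. The class $\chi_V(1)$ is that of Kontsevich. The Rozansky-Witten invariants, in the form given by Kapranov \cite{Kap} and Kontsevich \cite{Kon3}, are of the same nature, as are the classes of $Q$-manifolds studied in \cite{LMS,QZ}. A variant for curved algebras is treated in \cite{LS}. One would like to know how much of graph homology is reached by the maps (\ref{chi}).

Our main result, Theorem \ref{main}, says that all of it is, and that small algebras suffice. For every $n$ and either parity of the scalar product there is a minimal cyclic $L_\infty$-algebra $V$ of dimension $54n+4$ for which $\chi_V$ is surjective onto the homology of graphs of Euler characteristic $\geq -n$. For even scalar products this includes all weight systems on trivalent graphs. For odd ones it includes the dual of the Grothendieck-Teichm\"uller Lie algebra \cite{Wil} and the top weight cohomology of the moduli spaces $\mathcal M_g$ \cite{CGP}. In the odd case the target grows superexponentially with $n$ \cite{Bor}, and we show that $\dim V$ cannot be of smaller order than $n/\log n$.

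By a theorem of Kontsevich \cite{Kon1}, every graph homology class comes from the homology of a Lie algebra $\h$ of symplectic vector fields. The difficulty is that $\h$ is infinite-dimensional. The class survives in a finite-dimensional quotient of $\h$, but we need a finite-dimensional algebra mapping \emph{into} $\h$. This is supplied by Theorem \ref{compress}: for any positively graded Lie algebra of finite type, the homology of weight at most $N$ lies in the image of an $L_\infty$-map from an algebra of dimension $12N+2$. The bound does not depend on the Lie algebra. To prove it we factor a nilpotent multiple of the identity of a large vector space through a small free module over a complete intersection. A double extension then turns the $L_\infty$-map into a family of twistings.

Double extensions also bear on the problem, studied by Braun and Lazarev \cite{BL}, of lifting an odd cyclic $L_\infty$-algebra to a solution of the quantum master equation. The first obstruction is unimodularity. Theorem \ref{anomaly} shows that the first non-vanishing obstruction can occur at any prescribed loop order.

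The rest of the introduction fixes terminology. Section 2 describes the map (\ref{chi}) and computes it on double extensions. Section 3 contains the main construction and its application to graph homology. Section 4 is about quantum lifts.

\subsection{Notation and conventions}
The ground field $\ground$ has characteristic zero. Vector spaces, Lie algebras and commutative differential graded algebras (cdgas) are $\mathbb Z/2$-graded, $\Pi$ reverses parity, and dimension means total dimension. We write $S$ and $\hat S$ for the symmetric algebra and its completion. The \emph{order} of a power series is the least degree of a monomial occurring in it.

An $L_\infty$-structure on a finite-dimensional space $V$ is a continuous odd derivation $m$ of $\hat S\Pi V^*$ with $m^2=0$ and no constant term. It is \emph{minimal} if $m$ has no linear term, and \emph{polynomial} if $m$ preserves $S\Pi V^*$. We put $C(V)=(\hat S\Pi V^*,m)$. Its continuous dual is $\CE_*(V)$.

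A \emph{weighted} Lie algebra is a Lie algebra $\h=\bigoplus_{w\geq1}\h_w$ with $\dim\h_w<\infty$ and $[\h_w,\h_{w'}]\subset\h_{w+w'}$. Its chain complex $\CE_*(\h)=S\Pi\h$ is graded by weight and by word length, and the length never exceeds the weight. Let $C(\h)$ be the direct sum of the duals of its weight components. A Maurer-Cartan element in $B\otimes\h$, for a cdga $B$, determines a cdga map $C(\h)\to B$. If $B=C(Y)$ and the element has no constant term, it is an $L_\infty$-map $Y\to\h$; see \cite[\S2]{CL}.

\subsection{Recollections on cyclic $L_\infty$-algebras and graphs}
Fix $\epsilon\in\{0,1\}$. A non-degenerate symmetric scalar product of parity $\epsilon$ on $V$ makes $U=\Pi V$ a symplectic space of parity $\epsilon$. The algebra $\OO(U)=\hat SU^*$ then has a Poisson bracket of parity $\epsilon$. By a \emph{Hamiltonian} we mean an element of parity $\epsilon+1$. A minimal cyclic $L_\infty$-structure on $V$ is a Hamiltonian $h\in\OO(U)$ of order $\geq3$ with $\{h,h\}=0$. The corresponding derivation is $m=\{h,-\}$.

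The Hamiltonian vector fields of all polynomials of order $\geq3$ form a weighted Lie algebra $\h_U$, a polynomial of degree $k$ having weight $k-2$.

Our graphs are finite and all their vertices have valence $\geq3$. They may be disconnected and may have loops and multiple edges. For $\epsilon=0$ an orientation is given by ordering the vertices and directing the edges, and it is reversed by transposing two vertices or reversing an edge. For $\epsilon=1$ it is an ordering of the edges up to even permutations. The \emph{rank} of a graph with $v$ vertices and $e$ edges will mean $e-v$, the negative of its Euler characteristic. A graph of rank $n$ has at most $3n$ edges, and the sum of $(\text{valence}-2)$ over its vertices is $2n$.

Let $\G$ be the span of oriented graphs up to isomorphism, where reversing the orientation changes the sign. Disjoint union and the expansion of vertices make $\G$ a cdga. The parity of a graph is that of $v$ if $\epsilon=0$, and that of $e$ if $\epsilon=1$. As a cdga, $\G$ is the symmetric algebra on the subcomplex of connected graphs. The differential preserves the rank, so the graphs of rank $\leq n$ span a finite-dimensional direct summand $\G^{\leq n}$.

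The dual complexes are denoted by $\G_*$ and $\G_*^{\leq n}$. Using the pairing $\langle\Gamma,\Gamma\rangle=|\Aut\Gamma|$, we regard them as complexes of graphs whose differential contracts the edges which are not loops. See \cite{Kon1,Kon2,CV} for details.

\section{Twistings and double extensions}
\begin{defi}
Let $U$ be a symplectic space and $(B,d)$ a cdga. A \emph{family} over $B$ is a Hamiltonian $f$ on $U$ with coefficients in $B$, of order $\geq2$ in the coordinates of $U$, such that
\[
df+\tfrac12\{f,f\}=0.
\]
For an oriented graph $\Gamma$, the \emph{amplitude} $\Gamma(f)\in B$ is obtained by placing at each $k$-valent vertex the tensor of $k$th derivatives of $f$ at $0\in U$, and contracting with the Poisson tensor along the edges.
\end{defi}

The orientation is exactly what is needed to fix the Koszul signs in this contraction. A Maurer-Cartan element in $B\otimes\h_U$ is the same as a family which is polynomial and of order $\geq3$ in the coordinates of $U$.

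Let $U_e$ be the $2e$-dimensional symplectic space with Darboux coordinates $p_1,q_1,\dots,p_e,q_e$, where $p_i$ is even and $q_i$ has parity $\epsilon$. The next statement is the part of Kontsevich's theorem that we need \cite{Kon1,CV,Ham}. We recall the argument in a form which covers both parities.

\begin{prop}\label{Kont}\
\begin{enumerate}
\item For a family $f$ over $B$, the map $\G\to B$, $\Gamma\mapsto\Gamma(f)$, is a map of cdgas. Likewise, amplitudes define a cdga map $F:\G\to C(\h_U)$ which takes rank $n$ to weight $2n$.
\item For $U=U_{3n}$ the map $F$ is injective on $H(\G^{\leq n})$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By the Leibniz rule, $d\,\Gamma(f)$ is the sum over the vertices of $\Gamma$ of the amplitudes in which that vertex carries $df=-\frac12\{f,f\}$. The terms involving the quadratic part $f_2$ add up to the action of the linear symplectic vector field $\{f_2,-\}$ on the whole contraction. This is zero because the Poisson tensor is invariant. The remaining terms are the expansions of a vertex into two vertices of valence $\geq3$. The same computation applies to the universal Maurer-Cartan element over $C(\h_U)$.

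(2) Let $\Gamma$ be an oriented graph of rank $\leq n$. Direct its edges and label them by distinct numbers from $\{1,\dots,3n\}$. Write $p_i$ and $q_i$ on the initial and final halves of the edge $i$. Each vertex receives a monomial, and the product of these monomials in $S\Pi\h_U$ is a chain. For $\epsilon=0$ we take the factors in the order of the vertices, and insert a sign for each edge directed against the given orientation. For $\epsilon=1$ the only odd symbols are the $q_i$, and we fix the sign by the order of the edges. Let $\iota(\Gamma)$ be the average of these chains over all labellings and directions.

The bracket of two vertex monomials is the sum, over the edges joining the two vertices, of the monomials of the merged vertex. Averaging commutes with forgetting an edge, so $\iota:\G^{\leq n}_*\to\CE_*(\h_U)$ is a chain map. The non-zero terms of $\langle F(\Gamma'),\iota(\Gamma)\rangle$ correspond to the isomorphisms $\Gamma'\to\Gamma$, each counted with its effect on orientations. Hence the transpose of $\iota$ is a left inverse to $F$ on $\G^{\leq n}$, up to normalization in each bidegree.
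\end{proof}

Now let $(V,h)$ be a minimal cyclic $L_\infty$-algebra. Expand $h(\xi+x)=\sum_kh_k(\xi;x)$, where $h_k$ has degree $k$ in $x$. The \emph{universal twisting} of \cite{CL} is
\[
h^\xi=\sum_{k\geq2}h_k(\xi;x),
\]
regarded as a Hamiltonian in $x$ with coefficients in $C(V)$. On functions of $\xi+x$, the constant vector field $\{h_1,-\}$ in $x$ agrees with $m$ acting on $\xi$. The terms of order $\geq2$ in $x$ of the equation $\{h,h\}(\xi+x)=0$ therefore say that $h^\xi$ is a family over $C(V)$. We obtain a cdga map
\[
\kappa_V:\G\to C(V),\qquad \kappa_V(\Gamma)=\Gamma(h^\xi).
\]
Thus $\kappa_V(\Gamma)$ is computed by placing the derivatives of $h$ at the point $\xi$ on the vertices of $\Gamma$. The map (\ref{chi}) is the transpose of $\kappa_V$. (The construction in \cite{CL} also allows bivalent vertices. We take its component on graphs without them.)

\subsection{Double extensions}
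The following is an $L_\infty$ version of the construction of Medina and Revoy \cite{MR}. We need it because it preserves amplitudes.

\begin{prop}\label{double}
Let $Y$ be a finite-dimensional minimal $L_\infty$-algebra. Let $f$ be a family on $U$ over $C(Y)$, of order $\geq3$ in the coordinates of $U$. Then there are a minimal cyclic $L_\infty$-algebra $V$ of dimension $2\dim Y+\dim U$ and a cdga map $r:C(V)\to C(Y)$ such that
\[
r(\kappa_V(\Gamma))=\Gamma(f)\qquad\text{for all }\Gamma\in\G.
\]
If $Y$ and $f$ are polynomial then so is $V$.
\end{prop}
\begin{proof}
Write $C(Y)=(\ground[[y]],d)$ and let $u$ denote the coordinates on $U$. Adjoin momenta $y^\dagger$ conjugate to the variables $y$, and let $\Pi V$ be the symplectic space with coordinates $y,y^\dagger,u$. There is a unique Hamiltonian $h_d(y,y^\dagger)$, linear in $y^\dagger$, such that $\{h_d,b\}=db$ for $b\in\ground[[y]]$. It has order $\geq3$ since $d$ is minimal, and $\{h_d,h_d\}=0$ since $d^2=0$. Put
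\[
h=h_d+f(y,u).
\]
Then $\{h,h\}=2df+\{f,f\}=0$, so $(V,h)$ is a minimal cyclic $L_\infty$-algebra. The derivation $\{h,-\}$ agrees with $d$ on the variables $y$ and preserves the ideal $(y^\dagger,u)$. Hence setting $y^\dagger=u=0$ defines a cdga map $r$.

Expand $\kappa_V(\Gamma)$ as a sum of terms in which each vertex carries either $h_d$ or $f$. Each edge pairs either two $u$-derivatives, or a $y$-derivative with a $y^\dagger$-derivative. Consider a non-zero term with $a$ vertices carrying $h_d$ and $b$ edges of the second kind. A $y^\dagger$-derivative can only act on $h_d$, and at most once at each vertex, so $b\leq a$. A vertex carrying $h_d$ has valence $\geq3$ and no $u$-derivatives, so it receives at least two $y$-derivatives. This gives $b\geq2a$. Therefore $a=b=0$. The remaining terms, evaluated at $u=0$, add up to $\Gamma(f)$.
\end{proof}

\section{Main construction}
This section shows that any finite range of the homology of a weighted Lie algebra is carried by a small $L_\infty$-algebra.

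\begin{theorem}\label{compress}
Let $\h$ be a weighted Lie algebra and $N\geq1$. There are a minimal polynomial $L_\infty$-algebra $Y$ of dimension $12N+2$ and an $L_\infty$-map $Y\to\h$ with finitely many non-zero components, such that the induced map
\[
H(C(\h))\longrightarrow H(C(Y))
\]
is injective on the sum of the components of weight $\leq N$.
\end{theorem}

We first solve the problem over a finite-dimensional commutative ring $R$, and then absorb $R$ into the $L_\infty$-algebra.

\subsection{Proof of Theorem \ref{compress}: a Lie algebra over a complete intersection}
Let $\bb=\h/\h_{>N}$. Choose a homogeneous basis $e_1,e_2,\dots$ of $\bb$ and an integer $M\geq\max(1,\dim\bb)$. Consider the purely even ring
\[
R=\ground[s_1,s_1',\dots,s_{2N},s_{2N}',t]\big/\big(s_i^{M+1},\ (s_i')^{M+1},\ t^{N+1}\big)
\]
and its elements
\[
a_{ij}=s_i^{\,j}(s_i')^{M-j},\qquad b_{ij}=s_i^{M-j}(s_i')^{j},\qquad \tau=\sum_{i=1}^{2N}(s_is_i')^M.
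\]
The product $a_{ij}b_{il}=s_i^{M+j-l}(s_i')^{M+l-j}$ vanishes unless $j=l$. It follows that
\begin{equation}\label{orth}
\sum_ia_{ij}b_{il}=\delta_{jl}\,\tau,\qquad\qquad t^N\tau^{2N}=(2N)!\;t^N\prod_i(s_is_i')^M\neq0.
\end{equation}

Let $Z$ be the $4N$-dimensional space with basis $z_{i,p}$, where $1\leq i\leq2N$ and $p\in\mathbb Z/2$ is the parity of $z_{i,p}$. Put $\z=R\otimes Z$. Define even $R$-linear maps
\begin{align*}
\alpha&:R\otimes\bb\to\z,&\alpha(e_j)&=\sum_ia_{ij}\,z_{i,|e_j|},\\
\beta&:\z\to R\otimes\bb,&\beta(z_{i,p})&=\sum_{l:\ |e_l|=p}b_{il}\,e_l.
\end{align*}
By (\ref{orth}) we have $\beta\alpha=\tau\cdot\id$. For $x,x'\in\z$ set
\[
[x,x']=\alpha[\beta x,\beta x'].
\]
Finally, let $\rho:R\otimes\bb\to R\otimes\h$ be the $R$-linear map taking the class of $x\in\h_w$ to $t^wx$. It is a well-defined map of Lie algebras because $t^{N+1}=0$.

\begin{lem}\label{small}\
\begin{enumerate}
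\item The module $\z$ is a Lie algebra over $R$, and $\varphi=\tau\rho\beta:\z\to R\otimes\h$ is a map of Lie algebras.
\item Let $c\in\CE_*(\h)$ be a cycle of weight $w\leq N$ and length $k$. Then there is a cycle $c'$ in the $R$-linear Chevalley-Eilenberg complex of $\z$ such that $\varphi_*(c')=t^w\tau^{2k}\otimes c$.
\end{enumerate}
\end{lem}
\begin{proof}
The bracket is skew-symmetric, and
\[
[[x,x'],x'']=\tau\,\alpha[[\beta x,\beta x'],\beta x''],
\]
so the Jacobi identity follows from that of $\bb$. Moreover $\tau\beta[x,x']=\tau^2[\beta x,\beta x']=[\tau\beta x,\tau\beta x']$. This proves (1).

Let $\alpha_*$ denote the map on chains which applies $\alpha$ to every factor. For $x,x'\in\bb$ we have $[\alpha x,\alpha x']=\tau^2\alpha[x,x']$. Hence the Chevalley-Eilenberg boundary satisfies $\partial_{\CE}\alpha_*=\tau^2\alpha_*\partial_{\CE}$, and so $\alpha_*$ takes cycles to cycles. Let $\bar c$ be the image of $c$ in $\CE_*(\bb)$ and put $c'=\alpha_*(\bar c)$. Since $\varphi\alpha=\tau^2\rho$, we get $\varphi_*(c')=t^w\tau^{2k}\otimes c$.
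\end{proof}

Let $(A,d_A)=R\otimes S\Pi Z^*$ be the $R$-linear cochain algebra of $\z$, and let $\hat A=R\otimes\hat S\Pi Z^*$. The map $\varphi$ corresponds to a Maurer-Cartan element $\mu_A\in R\otimes\Pi Z^*\otimes\h\subset A\otimes\h$. It induces a cdga map $\varphi^*:C(\h)\to\hat A$.

\begin{lem}\label{inj}
The map $\varphi^*$ is injective on the cohomology of weight $\leq N$.
\end{lem}
\begin{proof}
Let $\gamma$ be a cocycle of weight $\leq N$ which is not a coboundary. There is a cycle $c$, homogeneous of some weight $w\leq N$ and length $k\leq N$, with $\gamma(c)=1$. By Lemma \ref{small}, the value of $\varphi^*\gamma$ on the cycle $c'$ is $t^w\tau^{2k}$. This is non-zero by (\ref{orth}), whereas coboundaries vanish on $c'$.
\end{proof}

\subsection{Proof of Theorem \ref{compress}: return to the ground field}
We use a standard lifting argument.

\begin{lem}\label{lift}
Let $L=L_0\oplus\dots\oplus L_J$ be a Lie algebra with $[L_i,L_j]\subset L_{i+j}$. Let $\partial$ be an odd square-zero derivation of $L$ which lowers the index by one, and suppose that $H_j(L)=0$ for $j>0$. Then every odd $\bar x\in H_0(L)$ with $[\bar x,\bar x]=0$ is the image of an odd $x\in L$ with $\partial x+\frac12[x,x]=0$.
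\end{lem}
\begin{proof}
Choose an odd lift $x_0\in L_0$ of $\bar x$. Suppose that $x=x_0+\dots+x_i$ has been found so that $\Omega=\partial x+\frac12[x,x]$ lies in $L_{\geq i}$. The identity $\partial\Omega+[x,\Omega]=0$ shows that the component $\Omega_i\in L_i$ is a cycle. It is a boundary: for $i=0$ because $[\bar x,\bar x]=0$, and for $i>0$ because $H_i(L)=0$. Choose an odd $x_{i+1}\in L_{i+1}$ with $\partial x_{i+1}=-\Omega_i$. Replacing $x$ by $x+x_{i+1}$ moves $\Omega$ into $L_{\geq i+1}$. After finitely many steps $\Omega=0$.
\end{proof}

The ring $R$ is the quotient of a polynomial ring in $4N+1$ variables by a regular sequence of length $4N+1$. Let $(K,\partial)$ be its Koszul resolution. It is a free commutative algebra on $8N+2$ generators, and $\partial$ has no constant or linear term because $M,N\geq1$.

Write $P=S\Pi Z^*$ and let $P_+$ be its augmentation ideal. Let $\Der_{\geq2}P$ be the Lie algebra of derivations sending the generators into $P_+^2$, and put
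\[
\mathfrak l=\Der_{\geq2}P\ltimes(P_+\otimes\h).
\]
The pair $\bar x=(d_A,\mu_A)$ is an odd element of $R\otimes\mathfrak l$. The equation $d_A^2=0$ and the Maurer-Cartan equation for $\mu_A$ together say that $[\bar x,\bar x]=0$. Apply Lemma \ref{lift} to $L=K\otimes\mathfrak l$, indexed by the Koszul degree.

We obtain a $K$-linear derivation $\delta$ of $B=K\otimes P$ and an element $\mu\in K\otimes P_+\otimes\h$. They have the property that $d=\partial+\delta$ squares to zero and that $\mu$ is a Maurer-Cartan element for $d$. The algebra $B$ is free on $(8N+2)+4N=12N+2$ generators, and $d$ has no constant or linear term. So the completion of $(B,d)$ is $C(Y)$ for a minimal polynomial $L_\infty$-algebra $Y$ of dimension $12N+2$. The element $\mu$ is an $L_\infty$-map $Y\to\h$ with finitely many components.

The projection $K\to R$ extends to a continuous map $C(Y)\to\hat A$. It intertwines $d$ with $d_A$ and sends $\mu$ to $\mu_A$. Thus $\varphi^*$ factors as $C(\h)\to C(Y)\to\hat A$, and Theorem \ref{compress} follows from Lemma \ref{inj}.\qed

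\subsection{Application to graph homology}
We can now prove the main result.

\begin{theorem}\label{main}\
\begin{enumerate}
\item Let $\epsilon\in\{0,1\}$ and $n\geq1$. There is a minimal polynomial cyclic $L_\infty$-algebra $V$ of dimension $54n+4$, with a scalar product of parity $\epsilon$, such that $\chi_V$ induces a surjection
\[
H(\CE_*(V))\longrightarrow H(\G_*^{\leq n}).
\]
\item Let $\epsilon=1$. There is a constant $C$ such that, whenever this map is surjective for a minimal cyclic $L_\infty$-algebra of dimension $D\geq2$, we have $n\leq C\,D\log D$.
\end{enumerate}
\end{theorem}
\begin{proof}
The surjectivity in question is equivalent to the injectivity of $\kappa_V$ on $H(\G^{\leq n})$.

For (1), apply Theorem \ref{compress} to $\h=\h_U$ with $U=U_{3n}$ and $N=2n$. We get an algebra $Y$ of dimension $24n+2$ and a polynomial family $f$ over $C(Y)$, of order $\geq3$ in the coordinates of $U$. The map $\Gamma\mapsto\Gamma(f)$ is the composite
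\[
\G\xrightarrow{\ F\ }C(\h_U)\longrightarrow C(Y).
\]
By Proposition \ref{Kont} and Theorem \ref{compress} it is injective on $H(\G^{\leq n})$. Let $V$ be the double extension given by Proposition \ref{double}. Its dimension is $2(24n+2)+6n=54n+4$. The composite above equals $r\circ\kappa_V$, so $\kappa_V$ is injective on $H(\G^{\leq n})$ as well.

For (2) we use Borinsky's asymptotic formula \cite{Bor} for the Euler characteristic of the complex of connected graphs of genus $g$, that is, of rank $g-1$, with $\epsilon=1$. It shows that, as $g\to\infty$ through even values, this Euler characteristic grows faster than any exponential in absolute value, and that its sign eventually alternates with $g/2$. Consequently there is a constant $C'$ such that, for every $k\geq2$, the connected graph complex has $k$ linearly independent odd cohomology classes, each homogeneous of rank at most $C'\log k$.

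Take $k=D+1$. The product of these $k$ classes is non-zero in $H(\G)$, since $H(\G)$ is the symmetric algebra on the cohomology of connected graphs. Its image under $\kappa_V$ is a product of $D+1$ odd power series in $D$ variables. This vanishes, because each factor lies in the ideal generated by the odd variables. Hence $n<C'(D+1)\log(D+1)$.
\end{proof}

\begin{rem}
The higher brackets are essential. If $V$ is a Lie algebra then $h$ is cubic and every $\kappa_V(\Gamma)$ is constant, so twisting adds nothing to the direct construction. The $\mathbb Z/2$-grading is also used, since $\alpha$ and $\beta$ mix basis vectors of all weights. We make no claim about $\mathbb Z$-graded algebras.
\end{rem}

\section{Quantum lifts of cyclic $L_\infty$-algebras}
From now on $\epsilon=1$. Let $\Delta$ be the Batalin-Vilkovisky Laplacian on $\OO(\Pi V)$, normalized so that $\Delta(ab)=\Delta(a)b+a\Delta(b)+\{a,b\}$ for even $a$.

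\begin{defi}
A minimal cyclic $L_\infty$-algebra $(V,h)$ \emph{lifts through $g$ loops} if there is an even series $H=h+\hbar H_1+\hbar^2H_2+\cdots$ in $\OO(\Pi V)[[\hbar]]$ such that
\[
\hbar\Delta H+\tfrac12\{H,H\}\equiv0\pmod{\hbar^{g+1}}.
\]
\end{defi}

For $g=1$ this is the unimodularity condition of \cite{BL}.

\begin{theorem}\label{anomaly}
For every $g\geq1$ there is a finite-dimensional minimal polynomial cyclic $L_\infty$-algebra which lifts through $g-1$ loops but not through $g$ loops.
\end{theorem}

The example is a double extension of $\g\oplus\Pi\g^*$, where $\g=\mathfrak{gl}_\ell$ for an odd integer $\ell\geq\max(g,3)$. Put
\[
\OO'=\Lambda\g^*\otimes\hat S\g,
\]
with odd generators $c^i$ and conjugate even generators $b_i$. The Lie bracket gives a Hamiltonian $h'=\frac12\langle b,[c,c]\rangle$. We have $\Delta h'=0$, since $\g$ is unimodular. Up to sign, $Q=\{h',-\}$ is the Chevalley-Eilenberg differential with coefficients in $\hat S\g$. Write $\mathcal D=Q+\hbar\Delta$.

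\begin{lem}\label{weil}
There are an element $T\in\Lambda^{\ell^2}\g^*\otimes S^g\g$, an odd element $T_\hbar\in T+\hbar\OO'[\hbar]$, and continuous linear functionals $\nu,w_0,\dots,w_{g-1}$ on $\OO'$ such that:
\begin{enumerate}
\item $\mathcal DT_\hbar\equiv0\pmod{\hbar^g}$;
\item $\big(\sum_j\hbar^jw_j\big)\circ\mathcal D=\hbar^g\nu$;
\item $\nu(Ta)=a(0)$ and $w_0(Ta)=0$ for all $a\in\OO'$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W=\Lambda\g^*\otimes S\g^*$ be the Weil algebra, with generators $c^i$ of degree $1$ and $u^i$ of degree $2$. Its differential is $d_W=d_{\CE}+d_K$, where $d_Kc^i=u^i$. We identify $W$ with the continuous dual of $\OO'$ by the pairing
\[
\langle\omega\otimes\phi,\ \omega'\otimes a\rangle=\Big(\int\omega\wedge\omega'\Big)\cdot\big(\phi(\partial_b)a\big)(0),
\]
where $\int$ extracts the coefficient of a fixed top exterior form. Since $\g$ is unimodular, the transposes of $Q$ and $\Delta$ are $d_{\CE}$ and $d_K$, up to signs depending only on the bidegree. These signs can be absorbed into the elements $w_j$ and $T_j$ below.

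We recall two classical facts \cite{Car}. The algebra $W$ is acyclic in positive degrees. The invariant polynomial $\nu=\tr(u^g)$ equals $d_Ww$ for a Chern-Simons element
\[
w=w_0+\dots+w_{g-1},\qquad w_j\in\Lambda^{2g-1-2j}\g^*\otimes S^j\g^*,
\]
where $w_0$ is a non-zero multiple of $\tr(c^{2g-1})$, whose class in $H^{2g-1}(\g)$ is non-zero for $g\leq\ell$. The components of the equation $d_Ww=\nu$ give (2).

Let $I\subset W$ be the ideal generated by the $u^i$. Suppose that $\nu=d_Ww'$ with $w'\in I^{2g-1}$. Then $w-w'$ is exact in $W$, so $w_0$ is exact in $W/I=\Lambda\g^*$, which is false. Hence there is a linear functional on $W^{2g}$ which vanishes on $d_W(I^{2g-1})$ and takes the value $1$ on $\nu$. Its components are elements
\[
T_j\in\Lambda^{\ell^2-2j}\g^*\otimes S^{g-j}\g,
\]
and they are odd because $\ell$ is odd. Vanishing on $d_W(I^{2g-1})$ means that $\Delta T_j+QT_{j+1}=0$ for $0\leq j\leq g-2$. Also $QT_0=0$, since $T_0$ has top exterior degree. So (1) holds with $T=T_0$ and $T_\hbar=\sum_{j<g}\hbar^jT_j$.

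The element $T$ has top exterior degree and is homogeneous of degree $g$ in $b$, so $\nu(Ta)=a(0)\nu(T)=a(0)$. Finally, $w_0$ factors through setting $b=0$, which kills $T$. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{anomaly}]
Adjoin to $\OO'$ an odd variable $\theta$ and its conjugate $\theta^\dagger$, and put
\[
h=h'+\theta T.
\]
Since $QT=0$ and $\theta^2=0$, we have $\{h,h\}=0$. This is the double extension of Proposition \ref{double} for $C(Y)=\Lambda(\theta)$. We continue to write $\mathcal D=Q+\hbar\Delta$, where $\Delta$ now includes the term $\partial_\theta\partial_{\theta^\dagger}$. The series $H=h'+\theta T_\hbar$ satisfies
\[
\hbar\Delta H+\tfrac12\{H,H\}=-\theta\,\mathcal DT_\hbar\equiv0\pmod{\hbar^g},
\]
so $h$ lifts through $g-1$ loops.

Suppose that $H$ is any lift through $g$ loops. We may assume that the $H_i$ have no constant terms, and we put $\sigma=\exp((H-h)/\hbar)$. Then $(\hbar+\theta T)\sigma=\hbar\exp((H-h')/\hbar)$. Using $\Delta h'=\{h',h'\}=0$, we obtain
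\[
\mathcal D\big((\hbar+\theta T)\sigma\big)=\hbar^{-1}\big(\hbar\Delta H+\tfrac12\{H,H\}\big)(\hbar+\theta T)\sigma=\hbar^g(\hbar+\theta T)X
\]
for some power series $X$ without negative powers of $\hbar$.

Apply $\partial_\theta$ and set $\theta^\dagger=0$. This operation kills the image of $\partial_\theta\partial_{\theta^\dagger}$ and anticommutes with the rest of $\mathcal D$. We arrive at an equation in $\OO'[[\hbar]]$ of the form
\[
\mathcal D(Ta+\hbar a')=\hbar^g\,Ta''+\hbar^{g+1}a''',
\]
where $a,a''\in\OO'$ and $a(0)=1$. Now apply $\sum_j\hbar^jw_j$ and reduce modulo $\hbar^{g+1}$. By Lemma \ref{weil} the left side becomes $\hbar^g\nu(Ta)=\hbar^g$, and the right side becomes $\hbar^gw_0(Ta'')=0$. This is a contradiction.
\end{proof}

We end with the associative case, which our results do not settle. Theorem \ref{compress} applies to the Lie algebras of noncommutative symplectic vector fields of \cite{Kon1}. So every ribbon graph homology class comes from a finite-dimensional $L_\infty$-algebra mapping into a truncated cyclic Hochschild complex. We do not know an associative counterpart of Proposition \ref{double} which would turn such a map into the twisting map of a single cyclic $A_\infty$-algebra.

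\end{document}
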